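\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}_{1,2}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{{\tt r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
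\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\allowdisplaybreaks

\title{Locally Lipschitz Path Dependent FBSDEs with Jumps:\\
A Short Proof by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of H.~Geiss, Labart, Richou and Steinicke
on existence, uniqueness and Malliavin differentiability for L\'evy driven
forward backward SDEs with path dependent, locally Lipschitz and unbounded data.
The proof needs no exponential moments. As a result, their growth condition
$\tr\le 1/(2\ell)$ can be relaxed to $\tr<1/\ell$.

The argument rests on one pointwise estimate for linear BSDEs. We use it to
compare a truncated equation with its copy in which the noise on a small
rectangle has been resampled. This comparison yields both the bounds for the
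control processes and their Malliavin differentiability, with no distinction
between the Brownian and the jump direction. The same linear estimate removes
the truncation and gives uniqueness.
\end{abstract}

\noindent\textit{Keywords:} superquadratic BSDEs with jumps, path dependent
coefficients, resampling, Malliavin differentiability

\section{Introduction}

Backward stochastic differential equations (BSDEs) with a Lipschitz generator
were solved by Pardoux and Peng \cite{PP}; for equations with jumps see Barles,
Buckdahn and Pardoux \cite{BBP}. Kobylanski \cite{Kob} treated quadratic growth
in the control variable. Beyond quadratic growth, even a bounded terminal
condition does not guarantee well-posedness \cite{DHB}, and one asks for
regularity of the data instead. Bounded Malliavin derivatives are assumed in
\cite{CN} for Brownian noise and in \cite{GS20} for L\'evy noise. Richou
\cite{Richou} allowed unbounded derivatives in a Markovian Brownian setting.

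\paragraph{}
H.~Geiss, Labart, Richou and Steinicke \cite{GLRS} carried Richou's method over
to path dependent equations with jumps. In their setting the local Lipschitz
constant grows with power $\tr$ in the path and with power $\ell$ in the
controls. For $\tr\ell\le 1/2$ they obtain a unique solution with pointwise
bounds and show that it is Malliavin differentiable. We reprove all of this in
Theorem~\ref{main}. The two proofs compare as follows.
\begin{itemize}
\item In \cite{GLRS} the controls are estimated by differentiating a truncated
BSDE. This requires the differentiability of the forward and the truncated
equation, a chain rule for path functionals, the descriptions of $\DD$ from
\cite{GZ,Sugita}, a comparison theorem, and the identification of the controls
with a trace of $DY$. None of these steps occurs here. The controls are
estimated by It\^o's isometry, and Malliavin derivatives enter only after the
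solution has been constructed.
\item In \cite{GLRS} exponential moments of the forward process, obtained from a
stochastic Bihari--LaSalle inequality, are needed for Novikov's condition and
for a separate stability estimate. We linearise only truncated generators when
changing the measure, so our Girsanov kernels are bounded. Doob's inequality and
the ordinary Gronwall lemma then suffice.
\item The restriction $\tr\ell\le1/2$ came from these exponential moments. Our
proof works for $\tr\ell<1$. We do not treat the endpoint $\tr\ell=1$, which
\cite{Richou} reaches in the Brownian case under a smallness condition.
\end{itemize}

\paragraph{}
Here is the strategy. We clip the controls at a level $M$. Suppose that the
slopes of the generator along the solution are at most of order
$K+|X^t|_\infty$. Under the associated change of measure, the forward process
then remains of this same order. By resampling the noise we deduce that the
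controls are of order $(K+|X^t|_\infty)^{\tr}$. So the slopes are in fact of
order $(K+|X^t|_\infty)^{\tr\ell}$, and $K$ can be replaced by $K/2+C$. This
removes the dependence on $M$.

Several ideas are borrowed. Truncation followed by a self-improving bound, with
a moment estimate under the new measure, is the scheme of \cite{Richou,GLRS}.
Linearisation and change of measure for BSDEs with jumps are standard
\cite{Royer,QS}. Replacing the noise on a time interval by an independent copy
was used to study the regularity of BSDEs by C.~Geiss, S.~Geiss and Gobet
\cite{GGG}, by C.~Geiss and Steinicke \cite{GS16a}, and systematically by
S.~Geiss and Ylinen \cite{GY}. On the Wiener space, \cite{GY} also derives
Malliavin differentiability from it. Our Lemma~\ref{criterion} is a version of
that criterion in the form of an Efron--Stein sum \cite{ES}. What we add is to
localise the resampling in the jump size as well as in time, so that it gives
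pointwise bounds for the controls, and to derive every estimate for the BSDE
from Lemma~\ref{linear}.

\paragraph{}
Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:main} states
the theorem. Sections~\ref{sec:forward} and~\ref{sec:mall} contain elementary
facts on the forward process and on resampling. The uniform bounds are proved in
Section~\ref{sec:bounds}, and Section~\ref{sec:finish} completes the proof. No
result of \cite{GLRS} is used.

\section{Setting and notations}\label{sec:setting}

Fix $T>0$ and put $\R_0=\R\setminus\{0\}$. Consider a L\'evy process on $[0,T]$
with L\'evy measure $\nu$, Brownian motion $W$ and Poisson random measure $\nN$,
and let $\tilde\nN$ be the compensated measure. The augmented natural filtration
is $(\fF_t)$, and $\fF=\fF_T$. Every random variable is a.s.\ a measurable
function of $(W,\nN)$. We may therefore take $(\Omega,\fF,\PP)$ to be the
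completed canonical space of this pair. We set
\[
\mu=\delta_0+\nu,\qquad \m(dt,dv)=dt\,\mu(dv),\qquad
\mM(dt,dv)=dW_t\,\delta_0(dv)+\tilde\nN(dt,dv).
\]
The case $\nu=0$ is allowed. If the L\'evy process has no Brownian part, the
atom $\delta_0$ and the terms with $W$, $\sigma$ and $Z$ are left out
throughout.

\subsection{Notation for paths}
\begin{itemize}
\item $D[0,T]$ is the space of c\`adl\`ag paths, with the $\sigma$-algebra
generated by the coordinates. This is the Borel $\sigma$-algebra of the
Skorohod topology.
\item For $\bx\in D[0,T]$ we write $|\bx|_\infty=\sup_t|\bx_t|$ and
$\bx^t=(\bx_{t\wedge s})_{s\in[0,T]}$.
\end{itemize}

\subsection{Spaces of processes}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and the
norm of $L^2(\mu)$.
\item $\sS^2$ consists of the adapted c\`adl\`ag $Y$ with
$\E|Y|_\infty^2<\infty$, and $\hH^2$ of the predictable fields $V=(V_t(v))$
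with $\E\int_0^T\|V_t\|^2dt<\infty$.
\item We identify a pair of controls $(Z,U)$ with the field $V$ given by
$V_t(0)=Z_t$ and $V_t(v)=U_t(v)$ for $v\ne0$.
\item Inequalities between fields hold $\PP\otimes\m$-a.e. Integrands are taken
in predictable versions. For those below it is enough to pass to left limits in
the c\`adl\`ag arguments.
\end{itemize}

\section{The main result}\label{sec:main}

Let $x_0\in\R$ and $\kappa(v)=1\wedge|v|$ for $v\neq0$. The system under study is
\begin{align}
X_t&=x_0+\int_0^tb(s,X^s)\,ds+\int_0^t\sigma(s)\,dW_s
 +\int_{]0,t]\times\R_0}\rho(s,v)\,\tilde\nN(ds,dv),\label{sde}\\
Y_t&=g(X)+\int_t^Tf(s,X^s,Y_s,Z_s,H_s)\,ds-\int_t^TZ_s\,dW_s
 -\int_{]t,T]\times\R_0}U_s(v)\,\tilde\nN(ds,dv),\label{bsde}
\end{align}
where $H_s=\int_{\R_0}h(s,U_s(v))\kappa(v)\,\nu(dv)$.

\begin{definition}
A solution of \eqref{bsde} is a pair $(Y,V)\in\sS^2\times\hH^2$, with
$V=(Z,U)$, for which \eqref{bsde} holds.
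\end{definition}

\begin{assumption}[for $X$]\label{assX}
The coefficients $b,\sigma,\rho$ are measurable, and
\begin{enumerate}[(1)]
\item $|b(t,0)|\le K_b$ and $|b(t,\bx)-b(t,\bx')|\le L_b|\bx-\bx'|_\infty$;
\item $|\sigma(t)|\le K_\sigma$;
\item $|\rho(t,v)|\le\kappa_\rho(v)$, where
$\kappa_{\rho,2}:=\|\kappa_\rho\|_{L^2(\nu)}$ and
$\kappa_{\rho,\infty}:=\|\kappa_\rho\|_{L^\infty(\nu)}$ are finite.
\end{enumerate}
\end{assumption}

\begin{assumption}[for $(Y,Z,U)$]\label{assY}
The functions $g\colon D[0,T]\to\R$ and
$f\colon[0,T]\times D[0,T]\times\R^3\to\R$ are measurable, and
$f(\cdot,0,0,0,0)\in L^1([0,T])$. The function $h\colon[0,T]\times\R\to\R$ is
continuous with $h(s,0)=0$. There are constants $c>0$ and
\[
\ell\ge1,\qquad 0\le\tr<1/\ell,\qquad m_1,m_2\ge0
\quad\text{with}\quad m_1+m_1m_2+m_2\le\ell,
\]
such that for almost every $s$ and all values of the other arguments:
\begin{enumerate}[(i)]
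\item $|g(\bx)-g(\bx')|\le c(1+|\bx|_\infty^\tr+|\bx'|_\infty^\tr)|\bx-\bx'|_\infty$;
\item $|f(s,\bx,y,z,u)-f(s,\bx',y,z,u)|
 \le c(1+|\bx|_\infty^\tr+|\bx'|_\infty^\tr)|\bx-\bx'|_\infty$;
\item $|f(s,\bx,y,z,u)-f(s,\bx,y',z,u)|\le c|y-y'|$;
\item $|f(s,\bx,y,z,u)-f(s,\bx,y,z',u)|\le c(1+|z|^\ell+|z'|^\ell)|z-z'|$;
\item $|f(s,\bx,y,z,u)-f(s,\bx,y,z,u')|\le c(1+|u|^{m_1}+|u'|^{m_1})|u-u'|$;
\item $|h(s,u)-h(s,u')|\le c(1+|u|^{m_2}+|u'|^{m_2})|u-u'|$;
\item the weak derivatives satisfy
$\partial_uf(s,\bx,y,z,u)\,\partial_uh(s,u')\ge-1$.
\end{enumerate}
\end{assumption}

These are the assumptions of \cite{GLRS}, with several constants merged into $c$
and with $\tr<1/\ell$ in place of $\tr\le1/(2\ell)$. The space $\DD$ and the
derivative $D$ are recalled in Section~\ref{sec:mall}.

\begin{thm}\label{main}
Under Assumptions~\ref{assX} and~\ref{assY} the following holds.
\begin{enumerate}[(a)]
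\item Equation \eqref{bsde} has a solution such that, for some $a>0$,
\begin{gather}
|Y_t|\le a(1+|X^t|_\infty^{1+\tr}),\label{bdY}\\
|Z_t|\le a(1+|X^t|_\infty^\tr),\qquad
|U_t(v)|\le a\,\kappa_\rho(v)(1+|X^t|_\infty^\tr).\label{bdV}
\end{gather}
\item Every solution which satisfies \eqref{bdV}, with any constant, equals this
one.
\item We have $Y,Z\in L^2([0,T];\DD)$ and
$U\in L^2([0,T]\times\R_0,dt\otimes\nu;\DD)$. For every $u\in[0,T]$ and
$\m$-a.e.\ $(t,x)$ with $t\le u$,
\begin{align}
D_{t,x}Y_u={}&D_{t,x}g(X)+D_{t,x}\int_u^Tf(s,X^s,Y_s,Z_s,H_s)\,ds\notag\\
&-\int_u^TD_{t,x}Z_s\,dW_s
 -\int_{]u,T]\times\R_0}D_{t,x}U_s(v)\,\tilde\nN(ds,dv).\label{Deq}
\end{align}
\item For $\nu$-a.e.\ $x\neq0$ and almost all $s\le t$,
\[
|D_{s,x}Z_t|\le C(1+|X^t|_\infty^\tr),\qquad
|D_{s,x}U_t(v)|\le C\kappa_\rho(v)(1+|X^t|_\infty^\tr).
\]
\end{enumerate}
The constants $a$ and $C$ depend on $\kappa_\rho$ only through
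$\kappa_{\rho,2}$ and $\kappa_{\rho,\infty}$.
\end{thm}

\begin{rem}\label{reduction}
We may assume that (ii)--(vii) hold for all $s$, by setting $f$ and $h$ to zero
at the exceptional times; continuity of $h$ in $s$ is never used. We may also
assume that $f(\cdot,0,0,0,0)$ is bounded. Indeed, let
$\varphi(t)=\int_t^Tf(s,0,0,0,0)\,ds$. Then $Y-\varphi$ solves the equation with
generator $f(s,\bx,y+\varphi(s),z,u)-f(s,0,0,0,0)$. This generator satisfies
(ii)--(vii) and is bounded by $c|\varphi|_\infty$ at the origin, and a bounded
deterministic shift of $Y$ affects none of (a)--(d).
\end{rem}

\begin{example}
The data $g(\bx)=|\bx|_\infty^q$, $f=z^2+u$ and $h(s,u)=(u^+)^2$ satisfy
Assumption~\ref{assY} for $1\le q<2$, with $\ell=m_2=1$, $m_1=0$ and $\tr=q-1$.
The condition of \cite{GLRS} requires $q\le3/2$.
\end{example}

From now on both assumptions and the reductions of Remark~\ref{reduction} are in
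force. The letter $C$ denotes constants which depend only on $T$, $x_0$,
$|g(0)|$, $\sup_s|f(s,0,0,0,0)|$, $\|\kappa\|_{L^2(\nu)}$ and the numbers in the
assumptions. In particular, $C$ never depends on the quantities $M$, $K$ and $A$
introduced below.

\section{Moments of the forward process}\label{sec:forward}

To handle both kinds of noise at once, we put $\kappa(0)=1$ and
\[
\varrho_t(0)=\sigma(t),\quad k(0)=1+K_\sigma,\qquad
\varrho_t(v)=\rho(t,v),\quad k(v)=\kappa_\rho(v)\quad(v\ne0).
\]
Then $|\varrho_t|\le k$, and $k,\kappa\in L^2(\mu)\cap L^\infty(\mu)$. For a
Borel set $A\subseteq\,]0,T]\times\R$ let
\[
\eta_t=\int_{]0,t]\times\R}\varrho\,d\mM,\qquad
\eta^*_t=|\eta^t|_\infty,\qquad
\eta_{A,t}=\int_{]0,t]\times\R}\one_A\varrho\,d\mM,\qquad
|A|_k=\int_Ak^2\,d\m.
\]
Equation \eqref{sde} reads $X_t=x_0+\int_0^tb(s,X^s)\,ds+\eta_t$, and Picard
iteration solves it uniquely, path by path.

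\begin{lem}\label{forward}
\begin{enumerate}[(1)]
\item We have $C^{-1}(1+\eta_t^*)\le1+|X^t|_\infty\le C(1+\eta^*_t)$. If $\wh X$
solves the same equation with another path $\wh\eta$, then
$|X-\wh X|_\infty\le C|\eta-\wh\eta|_\infty$.
\item For $q\ge2$ we have $\E|\eta_A|_\infty^q\le C_q|A|_k$. In particular,
$\eta_T^*$ has moments of all orders.
\end{enumerate}
\end{lem}

\begin{proof}
The lower bound in (1) is read off from the equation, and the other two bounds
follow from Gronwall's lemma. The inequalities of Burkholder--Davis--Gundy and
Kunita \cite[Theorem 4.4.23]{App} give
$\E|\eta_A|^q_\infty\le C_q\big(|A|_k^{q/2}+\int_Ak^q\,d\m\big)$. Since $k$ is
essentially bounded and $|A|_k\le T\|k\|^2$, this proves (2).
\end{proof}

\section{Malliavin derivatives and resampling on the L\'evy--It\^o space}
\label{sec:mall}

Every $\xi\in L^2(\PP)$ is a sum $\sum_{n\ge0}I_n(f_n)$ of multiple integrals
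with respect to $\mM$, with symmetric kernels $f_n\in L^2(\m^{\otimes n})$
\cite{Ito}. Put
\[
\mathcal E(\xi)=\sum_{n\ge1}n\,n!\int f_n^2\,d\m^{\otimes n}\in[0,\infty].
\]
The space $\DD$ is $\{\xi:\mathcal E(\xi)<\infty\}$, with squared norm
$\E\xi^2+\mathcal E(\xi)$, and on it
$D_{t,x}\xi=\sum_{n\ge1} nI_{n-1}(f_n((t,x),\cdot))$. We need two standard
rules, and only in the last two steps of the proof.
\begin{enumerate}
\item[(D1)] If $V\in\hH^2\cap L^2(\m;\DD)$ and $u\in[0,T]$, then
$\int_{]u,T]\times\R}V\,d\mM\in\DD$. For a.e.\ $(t,x)$ with $t\le u$ its
derivative is $\int_{]u,T]\times\R}D_{t,x}V\,d\mM$. See \cite[Lemma 3.3]{DI},
where the jump part of $\mM$ is normalised differently.
\item[(D2)] For $x\ne0$ let $\xi^{s,x}$ be the value of $\xi$ after the point
$(s,x)$ has been added to $\nN$. A property which holds a.s.\ still holds after
this addition, for $\PP\otimes\m$-a.e.\ $(\omega,s,x)$ with $x\neq0$. If
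$\xi\in\DD$, then $D_{s,x}\xi=\xi^{s,x}-\xi$ a.e. See
\cite[Lemmas 3.2 and 3.3]{GS16b}.
\end{enumerate}

\subsection{Resampling on a rectangle}

Consider $\Omega\times\Omega$ with the product measure, again denoted by $\PP$,
and the augmented product filtration $(\bF_t)$. Write
$\E_t=\E[\,\cdot\,|\bF_t]$. Objects defined on $\Omega$ are regarded as
functions of the first coordinate, and $\mM'$ is the noise of the second one.

Let $A=\,]s,t]\times B$ with $B\subseteq\R$ Borel. Define
$\pi_A\colon\Omega\times\Omega\to\Omega$ by using the second noise on $A$ and
the first noise elsewhere. Explicitly, the Poisson measure becomes
$\nN|_{A^c}+\nN'|_A$, and, if $0\in B$, the increments of $W$ on $]s,t]$ are
replaced by those of $W'$. We write
\[
\wh\xi=\xi\circ\pi_A .
\]
The map $\pi_A$ preserves the measure, and composition with it preserves
adaptedness and predictability. If $\xi$ is $\fF_s$-measurable, then
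$\wh\xi=\xi$. For $V\in\hH^2$,
\begin{equation}\label{transfer}
\Big(\int V\,d\mM\Big)\circ\pi_A=\int_{A^c}\wh V\,d\mM+\int_A\wh V\,d\mM'.
\end{equation}
This is clear for simple $V$ and extends by It\^o's isometry.

\subsection{A criterion for \texorpdfstring{$\DD$}{D12}}

Let $\Pi_j$ be the partition of $]0,T]$ into $j$ intervals $]s,t]$ of equal
length, and set
\[
\Delta_j(\xi)=\sum_{I\in\Pi_j}\E|\xi-\xi\circ\pi_{I\times\R}|^2 .
\]

\begin{lem}\label{criterion}
For $\xi\in L^2(\PP)$ we have
$2\,\mathcal E(\xi)\le\liminf_{j\to\infty}\Delta_j(\xi)$.
\end{lem}

\begin{proof}
Given the noise on $A^c$, the variables $\xi$ and $\wh\xi$ are independent and
identically distributed, with mean $\sum_nI_n(f_n\one_{(A^c)^n})$. Hence
$\E|\xi-\wh\xi|^2=2\sum_{n\ge1} n!\int f_n^2(1-\one_{(A^c)^n})\,d\m^{\otimes n}$.
Summing over $A=I\times\R$ gives
\[
\Delta_j(\xi)=2\sum_{n\ge1}n!\int f_n^2\;
\#\{I\in\Pi_j:\ I\text{ contains one of }t_1,\dots,t_n\}\,d\m^{\otimes n}.
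\]
The times $t_1,\dots,t_n$ are a.e.\ distinct, so the count equals $n$ for large
$j$. Apply Fatou's lemma.
\end{proof}

\section{Bounds for the solutions of the truncated BSDE}\label{sec:bounds}

\subsection{Truncation and linearisation}

For $\bv\in L^2(\mu)$ and $1\le M<\infty$ let $[\bv]_M$ be $\bv$ clipped
pointwise to $[-Mk,Mk]$, and let $[\bv]_\infty=\bv$. Put
\[
F_M(s,\bx,y,\bv)=f\Big(s,\bx,y,[\bv]_M(0),
\int_{\R_0}h\big(s,[\bv]_M(v)\big)\kappa(v)\,\nu(dv)\Big).
\]
We use $F_\infty$, the generator of \eqref{bsde}, only when $|\bv|$ is bounded
by a multiple of $k$.

\begin{lem}\label{slope}
There is a constant $C_0$ with the following property. Let $M\in[1,\infty]$,
$R\ge1$ and $|[\bv]_M|\vee|[\bv']_M|\le R^{1/\ell}k$. Then
\[
F_M(s,\bx,y,\bv)-F_M(s,\bx,y,\bv')=\langle\Gamma,\bv-\bv'\rangle,
\qquad|\Gamma|\le C_0R\,\kappa,\qquad\Gamma\ge-1\text{ on }\R_0,
\]
where $\Gamma$ depends measurably on the arguments.
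\end{lem}

\begin{proof}
Write $[\bv]_M=(z,u)$ and $[\bv']_M=(z',u')$, and let $H,H'$ be the
corresponding integrals of $h$. Suppressing $(s,\bx,y)$ and reading $0/0$ as
$0$, set
\[
q_1=\frac{f(z,H)-f(z',H)}{z-z'},\quad q_2=\frac{f(z',H)-f(z',H')}{H-H'},\quad
q_3=\frac{h(u)-h(u')}{u-u'},\quad
\theta=\frac{[\bv]_M-[\bv']_M}{\bv-\bv'}.
\]
The identity holds with $\Gamma(0)=\theta(0)q_1$ and
$\Gamma=\theta\kappa\,q_2q_3$ on $\R_0$. Note that $0\le\theta\le1$.

By (vi) and $k\kappa\in L^1(\nu)$ we have $|H|\vee|H'|\le CR^{(m_2+1)/\ell}$.
So (iv)--(vi) give $|q_1|\le CR$ and
$|q_2q_3|\le CR^{(m_1(m_2+1)+m_2)/\ell}\le CR$. Finally, $q_2q_3$ is zero or an
average of products $\partial_uf\,\partial_uh$. Thus $q_2q_3\ge-1$ by (vii), and
$\Gamma\ge-1$ on $\R_0$ because $0\le\theta\kappa\le1$.
\end{proof}

Let $M<\infty$. Taking $R=M^\ell$ shows that $F_M$ is uniformly Lipschitz in
$(y,\bv)$. By (i), (ii) and Lemma~\ref{forward},
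\begin{equation}\label{growth}
|g(X)|\le C(1+\eta_T^*)^{1+\tr},\qquad
|F_M(s,X^s,0,0)|\le C(1+\eta_s^*)^{1+\tr},
\end{equation}
and these bounds are square integrable. The classical theorem for Lipschitz
generators \cite[Theorem 2.1]{BBP} therefore gives a unique
$(Y^M,V^M)\in\sS^2\times\hH^2$ with
\begin{equation}\label{trunc}
Y^M_t=g(X)+\int_t^TF_M(s,X^s,Y_s^M,V_s^M)\,ds-\int_{]t,T]\times\R}V^M\,d\mM.
\end{equation}

\subsection{An estimate for linear BSDEs}

The next lemma is stated on the product space, so it covers processes on
$\Omega$ as well. Its constant does not depend on $K$ or on the supremum of
$\|\Gamma\|$.

\begin{lem}\label{linear}
Let $t\in[0,T]$ and $p\in[0,2]$. Let $K\ge1$ and $\eps\ge0$ be
$\bF_t$-measurable with moments of all orders, and put $S_u=K+\eta_u^*$. Suppose
that $(y,w)\in\sS^2\times\hH^2$ satisfies
\[
y_u=y_T+\int_u^T\big(\psi_s+\langle\Gamma_s,w_s\rangle\big)ds
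-\int_{]u,T]\times\R}w\,d\mM,\qquad t\le u\le T,
\]
where $\psi$ and $\Gamma$ are predictable and, for some finite $M$,
\[
|y_T|\le\eps S_T^p,\qquad|\psi_s|\le c|y_s|+\eps S_s^p,\qquad
|\Gamma_s|\le C_0(S_s\wedge M^\ell)\kappa,\qquad\Gamma_s\ge-1\text{ on }\R_0.
\]
Then
\[
|y_u|\le C\eps S_u^p\quad(t\le u\le T)\qquad\text{and}\qquad
\E\int_t^T\|w_s\|^2ds\le C\,\E\big[\eps^2S_T^{2p+2}\big].
\]
\end{lem}

\begin{proof}
The hypotheses persist when $t$ is increased, and $y,S$ are c\`adl\`ag. So it is
enough to prove the first bound at $u=t$.

Let $G$ be the stochastic exponential of
$u\mapsto\int_{]t,u]\times\R}\Gamma\,d\mM$. It is nonnegative because
$\Gamma\ge-1$ on $\R_0$, and it is a square integrable martingale because
$\|\Gamma\|$ is bounded. The probability $d\QQ=G_T\,d\PP$ agrees with $\PP$ on
$\bF_t$, and $L^2(\PP)\subseteq L^1(\QQ)$. We use Girsanov's theorem for
absolutely continuous measures \cite[Theorems III.3.11 and III.3.17]{JS}: for
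$\phi\in\hH^2$, the process
\begin{equation}\label{girsanov}
\int_{]t,u]\times\R}\phi\,d\mM-\int_t^u\langle\Gamma_s,\phi_s\rangle\,ds,
\qquad t\le u\le T,
\end{equation}
is a local $\QQ$-martingale whose predictable quadratic variation has density
$\phi_s(0)^2+\int_{\R_0}\phi_s^2(1+\Gamma_s)\,d\nu$.

First take $\phi=\varrho$. This density and
$|\langle\Gamma_s,\varrho_s\rangle|$ are both at most $CS_s$. Since
$1\le S_u\le S_t+\sup_{t\le s\le u}|\eta_s-\eta_t|$, Doob's inequality gives
\[
\E^\QQ_tS_u^2\le CS_t^2+C\int_t^u\E_t^\QQ S_s^2\,ds.
\]
All terms are finite, as $S_T\in L^4(\PP)$. By the inequalities of Gronwall and
Jensen, $\E_t^\QQ S_T^p\le CS_t^p$.

Now take $\phi=w$. Then \eqref{girsanov} equals $y_u-y_t+\int_t^u\psi_s\,ds$.
Its supremum lies in $L^2(\PP)$, so it is a true $\QQ$-martingale. Consequently
\[
\E_t^\QQ|y_u|\le\E^\QQ_t\Big[|y_T|+\int_u^T|\psi_s|\,ds\Big]
\le C\eps S_t^p+c\int_u^T\E_t^\QQ|y_s|\,ds .
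\]
Gronwall's lemma gives $|y_t|\le C\eps S_t^p$. This holds $\QQ$-a.s., and hence
$\PP$-a.s., both sides being $\bF_t$-measurable.

For the second bound, It\^o's formula for $y^2$ under $\PP$ yields
\[
\E\int_t^T\|w_s\|^2ds\le\E y_T^2
+2\,\E\int_t^T|y_s|\big(|\psi_s|+CS_s\|w_s\|\big)ds.
\]
Use $2C|y_s|S_s\|w_s\|\le\frac12\|w_s\|^2+2C^2S_s^2y_s^2$ and insert the first
bound.
\end{proof}

\subsection{Bounds for \texorpdfstring{$Y^M$ and $V^M$}{Y and V}}

Call a number $K\ge1$ \emph{admissible for $M$} if
\[
|[V^M_u]_M|\le(K+\eta_u^*)^{1/\ell}\,k .
\]
The number $M^\ell$ is admissible, and so is every number larger than an
admissible one. The goal of this section is the following statement.

\begin{prop}\label{uniform}
There is a constant $K_*$ which is admissible for all $M\in[1,\infty[$. Moreover,
\[
|V_u^M|\le C(1+\eta_u^*)^\tr\,k\qquad\text{and}\qquad
|Y_u^M|\le C(1+\eta_u^*)^{1+\tr}.
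\]
\end{prop}

We prepare the proof with two lemmas. In both, $M$ is fixed and
$(Y,V)=(Y^M,V^M)$. The first measures the effect of resampling at later times.

\begin{lem}\label{coupling}
Let $K$ be admissible for $M$, and resample on $A=\,]s,t]\times B$. Then, for
$u\in[t,T]$,
\[
\E_s|Y_u-\wh Y_u|^2\le C(K+\eta^*_s)^{2\tr}|A|_k
\qquad\text{and}\qquad
\E\int_t^T\|V_u-\wh V_u\|^2du\le CK^{2\tr+2}|A|_k .
\]
\end{lem}

\begin{proof}
Let $\eta'_A$ be defined like $\eta_A$, but from $\mM'$. Then
$\wh\eta=\eta-\eta_A+\eta_A'$. The variable
$d=|\eta_A|_\infty+|\eta_A'|_\infty$ is $\bF_t$-measurable. With
$S_u=K+d+\eta_u^*$ we have $K+\wh\eta^{\,*}_u\le S_u$, and Lemma~\ref{forward}
gives
\[
|X-\wh X|_\infty\le Cd,\qquad 1+|X^u|_\infty+|\wh X^u|_\infty\le CS_u .
\]
By \eqref{transfer}, on $[t,T]$ the pair $(\wh Y,\wh V)$ solves \eqref{trunc}
with $\wh X$ in place of $X$ and with the same noise $\mM$. Both $[V_u]_M$ and
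$[\wh V_u]_M$ are bounded in modulus by $(S_u\wedge M^\ell)^{1/\ell}k$. By
Lemma~\ref{slope}, $(y,w)=(Y-\wh Y,V-\wh V)$ solves a linear equation as in
Lemma~\ref{linear}, with
\[
\psi_u=F_M(u,X^u,Y_u,V_u)-F_M(u,\wh X^u,\wh Y_u,V_u).
\]
By (i)--(iii), $|y_T|\le CdS_T^\tr$ and $|\psi_u|\le c|y_u|+CdS_u^\tr$.
Lemma~\ref{linear}, with $p=\tr$, $\eps=Cd$ and $K+d$ in place of $K$, gives
\[
|Y_u-\wh Y_u|\le CdS_T^\tr,\qquad
\E\int_t^T\|V_u-\wh V_u\|^2du\le C\,\E[d^2S_T^{2\tr+2}].
\]
Finally, let $A'=(]s,T]\times\R)\setminus A$. Then
$S_T\le K+\eta_s^*+2d+|\eta_{A'}|_\infty$, and $\bF_s$, $d$, $\eta_{A'}$ are
independent. For $0\le q\le4$, Lemma~\ref{forward}(2) therefore gives
\[
\E_s[d^2S_T^q]\le C\big((K+\eta_s^*)^q\,\E d^2+\E d^{2+q}
+\E d^2\;\E|\eta_{A'}|_\infty^q\big)\le C(K+\eta_s^*)^q|A|_k .
\]
Take $q=2\tr$ for the first claim and $q=2\tr+2$ for the second.
\end{proof}

The second lemma recovers the size of $V$ on $A$ from this effect.

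\begin{lem}\label{control}
If $K$ is admissible for $M$, then $|V_u|\le C(K+\eta_u^*)^\tr\,k$.
\end{lem}

\begin{proof}
Put $\Phi_u=F_M(u,X^u,Y_u,V_u)$, so that $\int_0^T|\Phi_u|\,du\in L^2(\PP)$.
Resample on $A=I\times B$ with $I=\,]s,t]$. Since $\wh Y_s=Y_s$, equations
\eqref{trunc} and \eqref{transfer} give
\[
Y_t-\wh Y_t+\int_I(\Phi_u-\wh\Phi_u)\,du
=\int_AV\,d\mM-\int_A\wh V\,d\mM'+\int_{(I\times\R)\setminus A}(V-\wh V)\,d\mM .
\]
Multiply by $\one_\Lambda$, where $\Lambda\in\fF_s$. The three terms on the
right are orthogonal in $L^2$. By It\^o's isometry, Lemma~\ref{coupling} and
the monotonicity of $\eta^*$,
\begin{equation}\label{rect}
\E\Big[\one_\Lambda\int_AV^2\,d\m\Big]
\le C\,\E\Big[\one_\Lambda\int_A(K+\eta_{u-}^*)^{2\tr}k(v)^2\,\m(du,dv)\Big]
+8\,\E\Big(\int_I|\Phi_u|\,du\Big)^2 .
\end{equation}
Cut $I$ into subintervals $I_i$, apply \eqref{rect} to each $I_i\times B$ with
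the same $\Lambda$, and add. The last terms sum to at most
\[
8\,\E\Big[\max_i\int_{I_i}|\Phi_u|\,du\,\int_0^T|\Phi_u|\,du\Big],
\]
which tends to zero with the mesh by dominated convergence. So \eqref{rect}
holds without its last term.

Both sides are now finite measures with predictable densities, evaluated on
$\Lambda\times\,]s,t]\times B$. These sets form a semiring which generates the
predictable $\sigma$-algebra on $\Omega\times\,]0,T]\times\R$. By the monotone
class theorem the inequality holds on all predictable sets, and hence between
the densities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniform}]
Let $K$ be admissible for $M$, and let $C$ be the constant of
Lemma~\ref{control}. As $\tr\ell<1$, there is $C_1\ge1$, independent of $K$ and
$M$, such that $C^\ell x^{\tr\ell}\le x/2+C_1$ for all $x\ge1$. Thus
\[
|V_u^M|\le C(K+\eta_u^*)^\tr\,k\le(K/2+C_1+\eta_u^*)^{1/\ell}\,k ,
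\]
so $K/2+C_1$ is admissible too. Starting from $K=M^\ell$, these numbers converge
to $2C_1$. Hence $K_*=3C_1$ is admissible for every $M$, and
Lemma~\ref{control} with $K=K_*$ gives the bound for $V^M$.

To bound $Y^M$, use Lemma~\ref{slope} with $\bv=V_u^M$ and $\bv'=0$. This writes
\eqref{trunc} as a linear equation with $\psi_u=F_M(u,X^u,Y_u^M,0)$. By
\eqref{growth}, Lemma~\ref{linear} applies with $t=0$, $K=K_*$, $\eps=C$ and
$p=1+\tr<2$.
\end{proof}

\section{Stability and proof of the main result}\label{sec:finish}

One more application of Lemma~\ref{linear} gives both convergence and
uniqueness.

\begin{lem}\label{stability}
Let $M'\in[1,\infty]$, and let $(Y,V)\in\sS^2\times\hH^2$ solve \eqref{trunc}
with generator $F_{M'}$. Suppose that $|V_u|\le a(1+\eta_u^*)^\tr k$. Then for
all finite $M\in[1,M']$,
\[
\E|Y-Y^M|_\infty^2+\E\int_0^T\|V_u-V^M_u\|^2du\le C_a\,\eps_M^2,
\qquad\text{where}\quad\eps_M=\sup_{x\ge1}\frac{(ax^\tr-M)^+}{x}.
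\]
The constant $C_a$ does not depend on $M$ or $M'$, and $\eps_M\to0$ as
$M\to\infty$.
\end{lem}

\begin{proof}
The last claim holds because $\tr<1$. Choose $K\ge K_*$ such that
$a(1+x)^\tr\le(K+x)^{1/\ell}$ for all $x\ge0$, and put $S_u=K+\eta_u^*$. We have
\[
|[V_u]_{M'}-[V_u]_M|\le\big(a(1+\eta_u^*)^\tr-M\big)^+k\le\eps_MS_u\,k.
\]
Lemma~\ref{slope}, applied to $F_\infty$ at these two points, gives
\begin{equation}\label{error}
|F_{M'}(u,X^u,Y_u,V_u)-F_M(u,X^u,Y_u,V_u)|\le C\eps_MS_u^2 .
\end{equation}
Next apply Lemma~\ref{slope} to $F_M$ at $V_u$ and $V_u^M$, with
$R=S_u\wedge M^\ell$. Then $(y,w)=(Y-Y^M,V-V^M)$ solves a linear equation as in
Lemma~\ref{linear}, with $y_T=0$ and
\[
\psi_u=F_{M'}(u,X^u,Y_u,V_u)-F_M(u,X^u,Y^M_u,V_u),\qquad
|\psi_u|\le c|y_u|+C\eps_MS_u^2 .
\]
Use Lemma~\ref{linear} with $t=0$ and $p=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\emph{(a) Existence.} By Proposition~\ref{uniform} and Lemma~\ref{stability},
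$(Y^M,V^M)_{M\in\mathbb N}$ is a Cauchy sequence in $\sS^2\times\hH^2$. Its
limit $(Y,V)$ inherits the bounds of Proposition~\ref{uniform}. By
Lemma~\ref{forward}(1), these are \eqref{bdY} and \eqref{bdV}. The proof of
\eqref{error} used only the bound on $V$, so \eqref{error} holds for $(Y,V)$
with $M'=\infty$. Together with Lemma~\ref{slope} it gives
\[
|F_M(u,X^u,Y_u^M,V_u^M)-F_\infty(u,X^u,Y_u,V_u)|
\le c|Y_u^M-Y_u|+CS_u\|V_u^M-V_u\|+C\eps_MS_u^2 .
\]
The right side tends to zero in $L^1(\PP\otimes du)$. We can thus pass to the
limit in \eqref{trunc}, and $(Y,V)$ solves \eqref{bsde}.

\medskip\noindent
\emph{(b) Uniqueness.} By Lemma~\ref{forward}(1), a solution which satisfies
\eqref{bdV} meets the hypothesis of Lemma~\ref{stability} with $M'=\infty$. So
it is the limit of $(Y^M,V^M)$.

\medskip\noindent
\emph{(c) Differentiability.} Resample on $I\times\R$, where
$I=\,]s,t]\in\Pi_j$. Take $K=K_*$ in Lemma~\ref{coupling} and let $M\to\infty$.
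Since resampling preserves $L^2$ norms, we obtain
\[
\sup_{u\ge t}\E|Y_u-\wh Y_u|^2+\E\int_t^T\|V_u-\wh V_u\|^2du\le C(t-s).
\]
For $u\le s$ both differences vanish. For $u\in I$ we use the trivial bound
$\E|\xi-\wh\xi|^2\le4\,\E\xi^2$. Each $u$ lies in at most one interval of
$\Pi_j$, so summation over $I$ gives
\[
\Delta_j(Y_u)\le CT+4\,\E Y_u^2,\qquad
\int\Delta_j(V_u(v))\,\m(du,dv)\le CT+4\,\E\int_0^T\|V_u\|^2du .
\]
By Lemma~\ref{criterion} and Fatou's lemma, $\sup_u\mathcal E(Y_u)$ and
$\int\mathcal E(V_u(v))\,\m(du,dv)$ are finite. Hence $Y\in L^2([0,T];\DD)$ and
$V\in L^2(\m;\DD)$, and also $Y_u\in\DD$ for every $u$, including $Y_T=g(X)$.
By (D1) the stochastic integral in \eqref{bsde} belongs to $\DD$. The integral
of $f$ is the only remaining term of \eqref{bsde}, so it belongs to $\DD$ as
well. Applying $D_{t,x}$ and (D1) gives \eqref{Deq}.

\medskip\noindent
\emph{(d) Derivatives in the jump direction.} The variable $\eta_u$ lies in the
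first chaos, so (D2) gives $\eta_u^{s,x}=\eta_u+\rho(s,x)\one_{\{s\le u\}}$.
This holds a.e.\ simultaneously for all rational $u$ and $u=T$, and then for all
$u$ by right continuity. Adding a point therefore increases $\eta_t^*$ by at
most $\kappa_{\rho,\infty}$. By (D2) the bound
$|V_t(v)|\le Ck(v)(1+\eta_t^*)^\tr$ survives the addition, and so
\[
|D_{s,x}V_t(v)|\le|V_t(v)^{s,x}|+|V_t(v)|
\le2Ck(v)(1+\kappa_{\rho,\infty}+\eta_t^*)^\tr .
\]
Lemma~\ref{forward}(1) turns this into (d). Throughout, $\kappa_\rho$ has
entered the constants only through $\kappa_{\rho,2}$ and
$\kappa_{\rho,\infty}$. \qed

\begin{thebibliography}{99}

\bibitem{App} D.~Applebaum.
\emph{L\'evy Processes and Stochastic Calculus}. Second edition, Cambridge
University Press, 2009.

\bibitem{BBP} G.~Barles, R.~Buckdahn and E.~Pardoux.
Backward stochastic differential equations and integral-partial differential
equations. \emph{Stochastics Stochastics Rep.} 60 (1997), 57--83.

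\bibitem{CN} P.~Cheridito and K.~Nam.
BSDEs with terminal conditions that have bounded Malliavin derivative.
\emph{J. Funct. Anal.} 266 (2014), 1257--1285.

\bibitem{DHB} F.~Delbaen, Y.~Hu and X.~Bao.
Backward SDEs with superquadratic growth.
\emph{Probab. Theory Related Fields} 150 (2011), 145--192.

\bibitem{DI} {\L}.~Delong and P.~Imkeller.
On Malliavin's differentiability of BSDEs with time delayed generators driven by
Brownian motions and Poisson random measures.
\emph{Stochastic Process. Appl.} 120 (2010), 1748--1775.

\bibitem{ES} B.~Efron and C.~Stein.
The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{GGG} C.~Geiss, S.~Geiss and E.~Gobet.
Generalized fractional smoothness and $L_p$-variation of BSDEs with
non-Lipschitz terminal condition.
\emph{Stochastic Process. Appl.} 122 (2012), 2078--2116.

\bibitem{GS16a} C.~Geiss and A.~Steinicke.
$L_2$-variation of L\'evy driven BSDEs with non-smooth terminal conditions.
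\emph{Bernoulli} 22 (2016), 995--1025.

\bibitem{GS16b} C.~Geiss and A.~Steinicke.
Malliavin derivative of random functions and applications to L\'evy driven
BSDEs. \emph{Electron. J. Probab.} 21 (2016), paper no.~10.

\bibitem{GS20} C.~Geiss and A.~Steinicke.
Existence, uniqueness and Malliavin differentiability of L\'evy-driven BSDEs
with locally Lipschitz driver. \emph{Stochastics} 92 (2020), 418--453.

\bibitem{GLRS} H.~Geiss, C.~Labart, A.~Richou and A.~Steinicke.
Locally Lipschitz path dependent FBSDEs with unbounded terminal conditions in
Brownian and L\'evy settings. arXiv:2509.26423, 2025.

\bibitem{GY} S.~Geiss and J.~Ylinen.
Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs.
\emph{Mem. Amer. Math. Soc.} 272 (2021), no.~1335.

\bibitem{GZ} S.~Geiss and X.~Zhou.
Regularity of stochastic differential equations on the Wiener space by coupling.
arXiv:2412.10836, 2024.

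\bibitem{Ito} K.~It\^o.
Spectral type of the shift transformation of differential processes with
stationary increments. \emph{Trans. Amer. Math. Soc.} 81 (1956), 253--263.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev.
\emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{Kob} M.~Kobylanski.
Backward stochastic differential equations and partial differential equations
with quadratic growth. \emph{Ann. Probab.} 28 (2000), 558--602.

\bibitem{PP} E.~Pardoux and S.~Peng.
Adapted solution of a backward stochastic differential equation.
\emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{QS} M.-C.~Quenez and A.~Sulem.
BSDEs with jumps, optimization and applications to dynamic risk measures.
\emph{Stochastic Process. Appl.} 123 (2013), 3328--3357.

\bibitem{Richou} A.~Richou.
Markovian quadratic and superquadratic BSDEs with an unbounded terminal
condition. \emph{Stochastic Process. Appl.} 122 (2012), 3173--3208.

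\bibitem{Royer} M.~Royer.
Backward stochastic differential equations with jumps and related non-linear
expectations. \emph{Stochastic Process. Appl.} 116 (2006), 1358--1376.

\bibitem{Sugita} H.~Sugita.
On a characterization of the Sobolev spaces over an abstract Wiener space.
\emph{J. Math. Kyoto Univ.} 25 (1985), 717--725.

\end{thebibliography}

\end{document}
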